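\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem*{myass}{Assumption}
\newtheorem{myque}[mydef]{Question}

\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}

\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mycol}[mydef]{Corollary}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem{myclaim}{Claim}
\newtheorem*{mysenx}{Theorem}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\osucc}{osucc}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hull}{Hull}

\newcommand{\dB}{\mathbb{B}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
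\newcommand{\dR}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\GCH}{\mathsf{GCH}}

\title[Tight Stationarity for any Uncountable Cofinality]{Tight Stationarity of all Sequences of a Fixed Uncountable Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E05, Secondary: 03E04, 03E35, 03E55}


\begin{document}

\begin{abstract}
We show that mutual and tight stationarity can coincide for sequences of a fixed uncountable cofinality. Given a supercompact cardinal and an infinite, co-infinite set $A\subseteq\omega$, we construct a model of $\GCH$ in which every sequence of stationary sets $S_m\subseteq\aleph_m$ ($m\in A$) of a fixed uncountable cofinality is tightly stationary. As a corollary, no infinite subset of $\{\aleph_m\;|\;m\in A\}$ carries a continuous tree-like scale in this model.
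\end{abstract}

\maketitle

Much of the combinatorics of a regular uncountable cardinal $\kappa$ rests on its stationary sets. These can be described without mentioning clubs: $S\subseteq\kappa$ is stationary when every sufficiently rich structure has an elementary substructure $N$ with $\sup(N\cap\kappa)\in S$. On a cardinal of countable cofinality the club filter is of no use, but this description survives. Foreman and Magidor \cite{FM} call a sequence of sets $S_n\subseteq\kappa_n$ \emph{mutually stationary} if one substructure can always be found which works for all $n$ at once. They proved that every sequence of stationary sets of ordinals of countable cofinality is mutually stationary, and that in $L$ this fails for uncountable cofinalities.

The substructures which witness mutual stationarity can be very irregular. Foreman and Magidor therefore also introduced \emph{tight stationarity}, where $N$ has to contain enough functions to be cofinal in $\prod_n(N\cap\kappa_n)$. This is the notion that is tied to $\mathsf{PCF}$ theory, and the one for which they could prove versions of Fodor's lemma and of Solovay's splitting theorem. They asked whether the two notions differ.

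They can differ, as was shown by Cummings, Foreman and Magidor \cite{CFM2} and in a strong form by Chen and Neeman \cite{CN}. The other half of the problem is whether they can agree. Ben-Neria \cite{BN1} proved that consistently every sequence of stationary subsets of the $\aleph_n$ of a fixed cofinality is mutually stationary. He also showed how to make sequences from the ground model tightly stationary by adding a new scale \cite{BN2}. However, a forcing which adds a scale also adds new sequences of stationary sets, and their terms can be chosen by looking at the generic functions. To our knowledge there was no model in which, on even one sequence of cardinals, all sequences of stationary sets of a fixed uncountable cofinality are tightly stationary.

We obtain such a model from the forcing which Jakob and Levine \cite{JL} used to make approachability fail at $\aleph_{\omega+1}$. It is a Namba forcing whose trees split into positive sets of Laver ideals. Although it lives on successor cardinals, it behaves like a diagonal Prikry forcing: it has the Prikry property and a closed direct extension ordering. We use this mechanism to add $\aleph_{\omega+1}$ many generic branches instead of one. Since the conditions are trees, each node can aim at a stationary set of its own, and this takes care of the new sequences.

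\begin{mysenx}
Assume $\GCH$ holds and there is a supercompact cardinal. Let $A\subseteq\omega$ be infinite and co-infinite. There is a forcing extension in which $\GCH$ holds and, for every $k\geq 1$, every sequence of stationary sets $S_m\subseteq\aleph_m\cap\cof(\aleph_k)$ \textup{(}$m\in A$, $m>k$\textup{)} is tightly stationary.
\end{mysenx}

So on these cardinals, and for a fixed uncountable cofinality, both notions just say that each term is stationary. The complement of $A$ may be as sparse as we like, but our proof does not cover $A=\omega$.

The paper has six sections. Section 1 contains the definitions, the earlier results and a criterion for tight stationarity. In Section 2 we prepare a ground model with suitable Laver ideals, and in Section 3 we show how to steer the associated filters into a given stationary set. The Namba forcing is introduced in Section 4 and the main theorem is proved in Section 5. Section 6 concerns tree-like scales and the cardinals outside of $A$.

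For forcing and large cardinals we refer to \cite{Jech} and \cite{Kanamori}, for the lifting of embeddings to \cite{Cummings}, and for Prikry-type forcing to \cite{GitikHandbook}.

\section{Stationarity at $\aleph_{\omega}$}

By an \emph{algebra} we mean an expansion $\fA$, in a countable language, of a structure $(H(\Theta),\in,\lhd)$, where $\Theta>\aleph_{\omega+1}$ is regular and $\lhd$ is a well-order. We write $\Sk^{\fA}(X)$ for the Skolem hull of $X$, and we let $\chi_N(\kappa):=\sup(N\cap\kappa)$.

\begin{mydef}
Let $K$ be an infinite set of uncountable cardinals below $\aleph_\omega$ and let $S_\kappa\subseteq\kappa$ for $\kappa\in K$.
\begin{enumerate}
\item $N\prec\fA$ \emph{meets} $(S_\kappa)_{\kappa\in K}$ if $\chi_N(\kappa)\in S_\kappa$ for all $\kappa\in K$.
\item $N\prec\fA$ is \emph{tight} if $K\in N$ and every function in $\prod_{\kappa\in K}(N\cap\kappa)$ is pointwise bounded by a function in $N\cap\prod K$.
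\item $(S_\kappa)_{\kappa\in K}$ is \emph{mutually stationary} if every algebra has an elementary substructure which meets it. It is \emph{tightly stationary} if this substructure can always be chosen to be tight.
\end{enumerate}
\end{mydef}

Every term of a mutually stationary sequence is stationary. For tight stationarity there is a further constraint, which explains why one fixes the cofinality (see \cite{CFM1} for the $\mathsf{PCF}$ analysis of tight structures):

\begin{mybem}\label{FixedCof}
Let $N$ be tight, $|N|<\aleph_\omega$, and let $(f_\alpha)_{\alpha<\aleph_{\omega+1}}\in N$ be a scale in $\prod K$. Let $\gamma:=\chi_N(\aleph_{\omega+1})$. Then $(f_\alpha)_{\alpha\in N\cap\gamma}$ is cofinal in $\prod_{\kappa\in K}\chi_N(\kappa)$ modulo finite sets, so $\chi_N\uhr K$ is an exact upper bound of $(f_\alpha)_{\alpha<\gamma}$. If $\sigma>\omega$ is the cofinality of $\chi_N(\kappa)$ for infinitely many $\kappa\in K$, the product over these $\kappa$ has true cofinality $\sigma$, and thus $\sigma=\cf(\gamma)$. In particular, only one uncountable cofinality can occur infinitely often.
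\end{mybem}

Sequences which are not tightly stationary are plentiful. A continuous tree-like scale yields one (see \cite{Chen}), and Chen and Neeman \cite{CN} found a model in which every increasing $\omega$-sequence of regular cardinals carries a mutually stationary sequence which is not tightly stationary. The question of Foreman and Magidor thus leads to the following:

\begin{myque}\label{MainQue}
Can there be an infinite set of regular cardinals on which every sequence of stationary sets of a fixed uncountable cofinality is tightly stationary? Can it consist of cardinals below $\aleph_\omega$?
\end{myque}

The closest earlier result is that of Ben-Neria \cite{BN2}. For certain sequences of regular cardinals, he uses variants of Gitik's short extender forcing \cite{Gitik96} to make fixed-cofinality sequences \emph{from the ground model} tightly stationary. We answer both parts of Question \ref{MainQue} positively.

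We will verify tight stationarity through the next lemma, which is a form of the standard fact that finitely many coordinates do not matter.

\begin{mylem}\label{Criterion}
Let $\sigma<\min(K)$ be regular and uncountable, let $S_\kappa\subseteq\kappa\cap\cof(\sigma)$ be stationary for $\kappa\in K$, and let $\fA$ be an algebra. Assume that $(g_i)_{i<\sigma}$ is a sequence in $\prod K$ such that for all but finitely many $\kappa\in K$:
\begin{enumerate}
\item $\sup(\Sk^{\fA}(\{g_{i'}\;|\;i'<i\})\cap\kappa)\leq g_i(\kappa)$ for all $i<\sigma$,
\item $\sup_{i<\sigma}g_i(\kappa)\in S_\kappa$.
\end{enumerate}
Then there is a tight $N\prec\fA$ of size $\sigma$ which meets $(S_\kappa)_{\kappa\in K}$.
\end{mylem}

\begin{proof}
Let $K'$ be a final segment of $K$ on which (1) and (2) hold and let $M:=\Sk^{\fA}(\{g_i\;|\;i<\sigma\})$. For $\kappa\in K'$, (1) shows that $(g_i(\kappa))_{i<\sigma}$ is increasing and cofinal in $M\cap\kappa$. So $\chi_M(\kappa)\in S_\kappa$.

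We treat the members $\kappa$ of $K\smallsetminus K'$ in decreasing order. Given the current model $M$, choose $\beta\in S_\kappa$ with $\Sk^{\fA}(M\cup\beta)\cap\kappa=\beta$ and a cofinal $Y\subseteq\beta$ of size $\sigma$, and replace $M$ by $\Sk^{\fA}(M\cup Y)$. The new model has supremum $\beta$ at $\kappa$. Its supremum at any larger $\kappa'\in K$ is unchanged, since a Skolem function with parameters in $M$ maps $\kappa^{<\omega}$ to a set whose intersection with $\kappa'$ has a bound in $M\cap\kappa'$.

The final model $N$ meets the sequence. Let $g\in\prod_{\kappa\in K}(N\cap\kappa)$. As $\sigma$ is regular and uncountable, a single $g_i$ bounds $g$ on $K'$. Changing $g_i$ to agree with $g$ on $K\smallsetminus K'$ gives a bound in $N$.
\end{proof}

Our plan is as follows. Given names for $\fA$ and the sets $S_\kappa$, we construct a sequence of direct extensions of length $\sigma$. At step $i$ we decide the suprema in (1) along the tree and add a generic branch $g_i$ above them. For (2), all branches have to stay below a target which is chosen in advance. We achieve this by exchanging conditions for similar ones and passing to a submodel which cannot tell them apart. This device is Gitik's \cite{Gitik96}, and the idea of applying it to tight stationarity is Ben-Neria's \cite{BN2}.

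\section{Laver Ideals from Small Embeddings}

We start with a model $V_0$ of $\GCH$ in which $\theta$ is supercompact. We use supercompactness only through Magidor's small embeddings (see \cite[Theorem 22.10]{Kanamori}):

\begin{myfact}\label{SmallEmb}
For all $\rho<\theta$ and $d<\omega$ there are an inaccessible $\kappa\in(\rho,\theta)$ and an elementary $j\colon H(\kappa^{+d+1})\to H(\theta^{+d+1})$ with critical point $\kappa$ and $j(\kappa)=\theta$.
\end{myfact}

\begin{proof}
Let $i\colon V_0\to M$ be a $\theta^{+d+1}$-supercompact embedding with critical point $\theta$. In $M$, the map $i\uhr H(\theta^{+d+1})$ witnesses the statement for $i(\rho)=\rho$, $d$ and $i(\theta)$. Now apply elementarity.
\end{proof}

Fix natural numbers $(m_n)_{n\in\omega}$ with $m_0\geq1$ and $d_n:=m_{n+1}-m_n-2\geq0$. Let $\mu_0:=\aleph_{m_0}$. Given $\mu_n$, let $\kappa_n>\mu_n$ and $j_n$ be as in Fact \ref{SmallEmb} for $d=d_n$, and put
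$$\tau_n:=\kappa_n^{+d_n},\qquad\mu_{n+1}:=\tau_n^+.$$
Let $C$ be generic for the full support iteration of the posets $\Coll(\mu_n,<\kappa_n)$ and let $V:=V_0[C]$. By the usual arguments, $V$ satisfies $\GCH$, $\theta$ is inaccessible in $V$, and in $V$ we have $\mu_n=\aleph_{m_n}$, $\kappa_n=\mu_n^+$, $\tau_n=\kappa_n^{+d_n}$ and $\mu_{n+1}=\tau_n^+$. So the cardinals between $\mu_n$ and $\mu_{n+1}$ are exactly the $\kappa_n^{+e}$ for $e\leq d_n$.

\begin{myass}
From now on we work in $V$, and $\lambda:=\aleph_\omega$.
\end{myass}

Let $\dR_n:=\Coll(\mu_n,[\kappa_n,\theta))$ consist of the partial functions $r$ on $[\kappa_n,\theta)\times\mu_n$ of size ${<}\,\mu_n$ with $r(\alpha,\xi)<\alpha$. This poset is ${<}\,\mu_n$-closed and $\theta$-cc.

\begin{mylem}\label{GenericEmb}
$\dR_n$ forces that there are a transitive set $N$ and an elementary embedding $j\colon H(\mu_{n+1})^V\to N$ such that:
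\begin{enumerate}
\item $j$ has critical point $\kappa_n$ and $j(\kappa_n^{+e})=\theta^{+e}$ for $e\leq d_n$.
\item $N$ contains all sequences from $V$ of length ${<}\,\mu_n$ with values in $\theta^{+d_n}$.
\item If $e\leq d_n$ and $N$ believes that $S\subseteq\theta^{+e}$ is stationary, then $S$ is stationary.
\end{enumerate}
\end{mylem}

\begin{proof}
Let $C_{\leq n}$ be the part of $C$ up to and including $\Coll(\mu_n,<\kappa_n)$. The remaining iteration is ${<}\,\mu_{n+1}$-closed in $V_0[C_{\leq n}]$, so this model has the same $H(\mu_{n+1})$, the same $\dR_n$ and the same ${<}\,\mu_n$-sequences of ordinals as $V$. Let $H$ be $\dR_n$-generic over $V$. The first $n$ collapses have size ${<}\,\kappa_n$, and $j_n$ maps the next one to $\Coll(\mu_n,<\kappa_n)\times\dR_n$ while fixing its conditions. Hence $j_n$ lifts to
$$j\colon H(\mu_{n+1})^{V}\to N:=H(\theta^{+d_n+1})^{V_0[C_{\leq n}][H]}.$$
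This gives (1) and (2). A set as in (3) is stationary in $V_0[C_{\leq n}][H]$. It remains so in $V[H]$, which is an extension of that model by a poset of size ${<}\,\theta$.
\end{proof}

We fix a name $\dot{j}_n$ for this embedding.

\begin{mydef}
Let $\dQ_n$ consist of the pairs $c=(r,a)$, where $r\in\dR_n$ and $a$ is a sequence of length ${<}\,\mu_n$ with values in $\theta^{+d_n}$. We let $(r',a')\leq(r,a)$ if $r'\supseteq r$ and $a'\supseteq a$. We write $\lh(c):=\dom(a)$ and $c\cat\delta:=(r,a\cat\delta)$, and we define
$$F(c):=\{X\subseteq{}^{\lh(c)}\tau_n\;|\;r\Vdash\check{a}\in\dot{j}_n(\check{X})\}.$$
\end{mydef}

This makes sense since $|{}^{\lh(c)}\tau_n|\leq\tau_n$. For $a=(\kappa_n)$ and $r=\emptyset$, $F(c)$ is essentially the dual filter of a normal Laver ideal on $\kappa_n$, as in \cite{GJM} and \cite[Section 3]{JL}. Passing to a positive set from the closed dense family corresponds to extending $r$. We keep $r$ in the notation because we will also have to extend $a$. The next lemma is immediate from the definitions and the critical point of $\dot{j}_n$.

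\begin{mylem}\label{Filters}
Let $c\in\dQ_n$.
\begin{enumerate}
\item $F(c)$ is a proper ${<}\,\kappa_n$-complete filter.
\item If $c'\leq c$ and $X\in F(c)$, then $\{\nu\;|\;\nu\uhr\lh(c)\in X\}\in F(c')$.
\item If $X\in F(c)$ is split into finitely many pieces, there is $c'\leq c$ of the same length such that one of the pieces is in $F(c')$.
\item The coordinatewise union of a decreasing sequence in $\dQ_n$ of length ${<}\,\mu_n$ is a lower bound of that sequence.
\end{enumerate}
\end{mylem}

\section{Similarity and Targets}

Two elements of $\dQ_n$ will be called similar if they, and their extensions up to some depth, produce the same filters.

\begin{mydef}
For $c,c'\in\dQ_n$, let $c\sim_0c'$ if $\lh(c)=\lh(c')$ and $F(c)=F(c')$. Let $c\sim_{k+1}c'$ if $c\sim_0c'$ and the same $\sim_k$-classes contain extensions of $c$ and extensions of $c'$.
\end{mydef}

By induction on $k$, each $\sim_k$ is an equivalence relation, $\sim_{k+1}$ refines $\sim_k$, and $\sim_k$ has fewer than $\lambda$ classes on $\dQ_n$. The last point uses that $\lambda$ is a strong limit.

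\begin{mydef}
Let $c\in\dQ_n$ and let $\sigma<\mu_n$ be regular and uncountable. A \emph{track below $c$} is a sequence $(Q_i,\delta_i)_{i<\sigma}$, where each $Q_i$ is a set of extensions of $c$ and $\delta_i\in\prod_{e\leq d_n}\theta^{+e}$.

A \emph{run} of length $\rho\leq\sigma$ is a sequence $(c_i)_{i<\rho}$ with $c_i\in Q_i$ and $c_{i'}\leq c_i\cat\delta_i$ for $i<i'<\rho$. A \emph{short bound} of the run is a common extension of $c$ and all $c_i\cat\delta_i$ whose length is the supremum of their lengths.
\end{mydef}

The following lemma is the core of the argument. It says that we can aim at given stationary sets in such a way that, up to similarity, no extension is ruled out.

\begin{mylem}\label{Target}
Let $c\in\dQ_n$ and let $\sigma<\mu_n$ be regular and uncountable. For $e\leq d_n$, let $\cS^e$ assign to each $\nu\in{}^{\lh(c)}\tau_n$ a stationary subset of $\kappa_n^{+e}\cap\cof(\sigma)$. There is a track $(Q_i,\delta_i)_{i<\sigma}$ below $c$ such that:
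\begin{enumerate}
\item If $c'\in Q_i$ and $c''\leq c'$, some extension of $c'$ in $Q_i$ is $\sim_n$-equivalent to $c''$.
\item If $c'\in Q_i$, $e\leq d_n$ and $H\colon{}^{\lh(c')}\tau_n\to\kappa_n^{+e}$, then
$$\{\nu\cat x\;|\;\dom(\nu)=\lh(c')\wedge H(\nu)<x(e)<\kappa_n^{+e}\}\in F(c'\cat\delta_i).$$
\item Every run of length $i<\sigma$ has a short bound in $Q_i$.
\item Every run $(c_i)_{i<\sigma}$ has a short bound $c^*$ such that, for all $e\leq d_n$,
$$\{\nu\;|\;\sup\nolimits_{i<\sigma}\nu(\lh(c_i)+e)\in\cS^e(\nu\uhr\lh(c))\}\in F(c^*).$$
\end{enumerate}
\end{mylem}

\begin{proof}
Write $c=(r,a)$ and $d=d_n$. Fix an algebra $\mathfrak{H}$ on a sufficiently large $H(\Theta)$ with constants for $c$, $\dQ_n$, $\dR_n$, $\dot{j}_n$, $\sim_n$ and $\theta$. Let $\Hull(X)$ be the least $M\prec\mathfrak{H}$ such that $X\subseteq M$, $M\cap\theta$ is an ordinal and $M$ is closed under ${<}\,\mu_n$-sequences. Since $\theta$ is inaccessible and $\GCH$ holds, $|X|<\theta^{+e}$ implies $|\Hull(X)|<\theta^{+e}$. Every such $M$ includes $\lambda$. It therefore contains all members of $H(\mu_{n+1})$ and all $\sim_n$-classes as elements.

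By downward induction on $e\leq d$ we choose ordinals $\beta^e$, cofinal sequences $(\delta_i(e))_{i<\sigma}$ in $\beta^e$, and conditions $r^e\leq r^{e+1}$, starting from $r^{d+1}:=r$. Let $Y^e:=\{\delta_i(e')\;|\;i<\sigma,\ e<e'\leq d\}$ and define $\phi^e\colon\theta^{+e}\to\theta^{+e}$ by
$$\phi^e(\eta):=\sup(\Hull(Y^e\cup\eta)\cap\theta^{+e})+1.$$
Let $\eta^e:=\theta^{+(e-1)}$ if $e>0$, and $\eta^0:=0$. By Lemma \ref{GenericEmb}, $\dot{j}_n(\cS^e)(a)$ is forced to be a stationary subset of $\theta^{+e}$ consisting of ordinals of cofinality $\sigma$. So there are a closure point $\beta^e>\eta^e$ of $\phi^e$ and $r^e\leq r^{e+1}$ with
$$r^e\Vdash\beta^e\in\dot{j}_n(\cS^e)(a).$$
As $\dR_n$ is ${<}\,\mu_n$-closed, $\cf(\beta^e)=\sigma$ in $V$. We can thus choose $(\delta_i(e))_{i<\sigma}$ increasing and cofinal in $\beta^e$ such that
$$\delta_i(e)\geq\phi^e\bigl(\eta^e\cup\sup\nolimits_{i'<i}(\delta_{i'}(e)+1)\bigr).$$

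Let $r^*:=r^0$, $M_i:=\Hull(\{\delta_{i'}(e)\;|\;i'<i,\ e\leq d\})$ and $\gamma_i:=M_i\cap\theta$. Fix $e$. Each generator $\delta_{i'}(e')$ of $M_i$ lies in $Y^e$ if $e'>e$, below $\sup_{i'<i}(\delta_{i'}(e)+1)$ if $e'=e$, and below $\eta^e$ if $e'<e$. Therefore
\begin{equation}\label{Bound}
M_i\cap\theta^{+e}\subseteq\delta_i(e).
\end{equation}
Let $r^*_i:=r^*\uhr(\gamma_i\times\mu_n)$. This is a subset of $M_i$ of size ${<}\,\mu_n$, so $r_i^*\in M_i$. Define
$$Q_i:=\{(r',a')\in\dQ_n\cap M_i\;|\;(r',a')\leq c\wedge r'\supseteq r_i^*\}.$$
If $(r',a')\in Q_i$, then $\dom(r')\subseteq\gamma_i\times\mu_n$, and so $r'\cup r^*$ is a function.

For (1), both $c'$ and the $\sim_n$-class of $c''$ are in $M_i$. By elementarity this class contains an extension of $c'$ which lies in $M_i$, and any such extension is in $Q_i$.

For (2), let $c'=(r',a')$. By the $\theta$-cc, the possible values of $\dot{j}_n(H)(a')$ are bounded in $\theta^{+e}$. The least bound is in $M_i$, as $H$ and $a'$ are. By \eqref{Bound} it is forced that $\dot{j}_n(H)(a')<\delta_i(e)<\dot{j}_n(\kappa_n^{+e})$, which is what we need.

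For (3), let $(r',a')$ be the union of $c$ and the conditions $c_{i'}\cat\delta_{i'}$ for $i'<i$. By the remark above, $r'\cup r^*$ is a function. Both $r'\cup r_i^*$ and $a'$ are subsets of $M_i$ of size ${<}\,\mu_n$. So $(r'\cup r_i^*,a')$ is a short bound in $Q_i$.

For (4), form the union $(r',a')$ in the same way and let $c^*:=(r'\cup r^*,a')$. Then $a'\uhr\lh(c)=a$ and $a'(\lh(c_i)+e)=\delta_i(e)$. The supremum of the latter ordinals is $\beta^e$, which $r^*$ forces into $\dot{j}_n(\cS^e)(a)$. Since $\dot{j}_n$ fixes the sequence $(\lh(c_i))_{i<\sigma}$, the displayed set is in $F(c^*)$.
\end{proof}

\section{The Namba Forcing}

As in \cite{CK} and \cite[Section 4]{JL}, conditions will be trees which split everywhere above the stem. In order to add $\lambda^+$ many branches, the $n$-th entry of a node is a function from some $\alpha<\lambda^+$ into $\tau_n$. Most of its values are prescribed and the tree chooses only a few, as in extender-based forcing (see \cite[Section 2]{GitikHandbook}).

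\begin{mydef}
A \emph{frame} of height $\alpha<\lambda^+$ is a sequence $f=(f_n)_{n\in\omega}$ of functions $f_n\colon\alpha\to\tau_n\cup\{*\}$ such that $f_n$ takes the value $*$ fewer than $\mu_n$ times. The places where it does so are the \emph{holes} at level $n$, and $o_n(f)$ is their order type. For $\nu\in{}^{o_n(f)}\tau_n$, let $f_n[\nu]$ result from filling the holes, in increasing order, with the entries of $\nu$. A frame $f'$ \emph{extends} $f$ if $f_n\subseteq f'_n$ for all $n$.
\end{mydef}

If $t$ is a finite sequence of functions, we let $t|\beta:=(t(n)\uhr\beta)_{n<|t|}$.

\begin{mydef}
$\dP$ consists of all $p=(\alpha,\ell,f,T,(c_t)_{t\in T})$ such that:
\begin{enumerate}
\item $f$ is a frame of height $\alpha$, $\ell\in\omega$, and $f$ has no holes at levels below $\ell$. We let $\stem(p):=(f_n)_{n<\ell}$.
\item $T$ is a tree of finite sequences with root $\stem(p)$. Every immediate successor of $t\in T$ has the form $t\cat f_{|t|}[\nu]$.
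\item For $t\in T$, the \emph{label} $c_t$ is an element of $\dQ_{|t|}$ of length $o_{|t|}(f)$, and
$$\osucc_p(t):=\{\nu\;|\;t\cat f_{|t|}[\nu]\in T\}\in F(c_t).$$
\end{enumerate}
We denote the components of $p$ by $\alpha^p,\ell^p,f^p,T^p,c^p_t$. We let $q\leq p$ if $\alpha^q\geq\alpha^p$, $\ell^q\geq\ell^p$, $f^q_n\supseteq f^p_n$ for all $n\geq\ell^q$, and every $t\in T^q$ satisfies $t|\alpha^p\in T^p$ and $c^q_t\leq c^p_{t|\alpha^p}$. We let $q\leq_0p$ if in addition $\ell^q=\ell^p$.
\end{mydef}

For $t\in T^p$, let $p\uhr t$ be the condition with stem $t$ which keeps the frame at levels $\geq|t|$ and the nodes extending $t$, with their labels. Any $q\leq p$ is a direct extension of $p\uhr(\stem(q)|\alpha^p)$. Hence for $k\geq\ell^p$ the conditions $p\uhr t$ with $|t|=k$ are predense below $p$. By $\GCH$ there are fewer than $\mu_k$ of them.

\begin{mylem}\label{Padding}
If the frame $f$ extends $f^p$ and has no holes below level $\ell^p$, there is $q\leq_0p$ with $f^q=f$.
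\end{mylem}

\begin{proof}
Lengthen the entries of each node according to $f$, putting $0$ into all new holes, and append the same number of zeros to the sequence in each label.
\end{proof}

\begin{mylem}\label{Closure}
Let $(p_i)_{i<\rho}$ be $\leq_0$-decreasing with stems of length $\ell$, where $0<\rho<\mu_\ell$, and let $f$ be the union of the frames. Call $t=(f_n[\nu_n])_{n<|t|}$ \emph{admissible} if $t|\alpha^{p_i}\in T^{p_i}$ for all $i$. Suppose that for each admissible $t$ we are given a lower bound $c_t$ of $(c^{p_i}_{t|\alpha^{p_i}})_{i<\rho}$ of length $o_{|t|}(f)$ and a set $X_t\in F(c_t)$. Then $(p_i)_{i<\rho}$ has a $\leq_0$-lower bound $q$ with frame $f$, labels $c_t$ and $\osucc_q(t)\subseteq X_t$.

In particular, $\leq_0$ is ${<}\,\mu_\ell$-closed on the conditions with stems of length $\ell$.
\end{mylem}

\begin{proof}
Since $\rho<\mu_\ell$, $f$ is a frame. We build the tree upwards from $(f_n)_{n<\ell}$, which is admissible. If $t$ is admissible and $n=|t|$, let $\osucc_q(t)$ consist of those $\nu\in X_t$ with $\nu\uhr o_n(f^{p_i})\in\osucc_{p_i}(t|\alpha^{p_i})$ for all $i<\rho$. This set is in $F(c_t)$ by Lemma \ref{Filters}, and the corresponding successors of $t$ are admissible. For the last statement use Lemma \ref{Filters} (4).
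\end{proof}

\begin{mylem}\label{Capture}
Let $p\in\dP$ and let $D_k\subseteq\dP$ be open for $k\geq\ell^p$. There is $q\leq_0p$ such that for all $t\in T^q$, if $q\uhr t$ has a direct extension in $D_{|t|}$, then $q\uhr t\in D_{|t|}$.
\end{mylem}

\begin{proof}
If $q$ has the property for the nodes of length $k$, then so does any $q'\leq_0q$, because $q'\uhr t\leq_0q\uhr(t|\alpha^q)$ for $t\in T^{q'}$. By Lemma \ref{Closure} it therefore suffices to deal with a single $k$. Let $(t_\eta)_{\eta<\rho}$ enumerate the nodes of $T^p$ of length $k$, where $\rho<\mu_k$.

We will consider frames $g$ which extend $f^p$ and have no new holes below level $k$. For such $g$ and $t\in T^p$ with $|t|\leq k$, let $t^g$ result from lengthening each $t(n)$ according to $g_n$. Let $g^{\eta}$ be the frame which begins with $t_\eta^g$ and agrees with $g$ from level $k$ on.

We define an increasing sequence $(g(\eta))_{\eta\leq\rho}$ of such frames, with $g(0)=f^p$ and unions at limits. Given $g(\eta)$, choose $q_\eta\leq_0p\uhr t_\eta$ whose frame extends $g(\eta)^\eta$. This is possible by Lemma \ref{Padding}. If $q_\eta$ can be chosen in $D_k$, we do so. Let $g(\eta+1)$ be the frame of $q_\eta$ with the holes of $f^p$ at levels below $k$ reopened. At limit stages we obtain frames, because new holes occur only at levels $n\geq k$ and $\rho<\mu_n$.

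Let $g:=g(\rho)$. By Lemma \ref{Padding} there are $q'_\eta\leq_0q_\eta$ with frame $g^\eta$. Let $q$ have frame $g$, the nodes $t^g$ with labels $c^p_t$ for $t\in T^p$ of length ${<}\,k$, and the nodes and labels of all $q'_\eta$. Then $q\leq_0p$ and $q\uhr t_\eta^g=q'_\eta$. If $q'_\eta$ has a direct extension in $D_k$, this extension was a candidate for $q_\eta$. So $q_\eta\in D_k$ and hence $q'_\eta\in D_k$.
\end{proof}

\begin{mylem}\label{Prikry}
For every $p\in\dP$ and every statement $\varphi$ of the forcing language, some direct extension of $p$ decides $\varphi$.
\end{mylem}

\begin{proof}
Let $q\leq_0p$ be as in Lemma \ref{Capture}, where each $D_k$ is the set of conditions deciding $\varphi$. Give $t\in T^q$ one of three colors, according to whether $q\uhr t$ forces $\varphi$, forces $\neg\varphi$ or does neither.

Fix $k>\ell^q$. We can make the color constant on the nodes of length $k$ without changing the frame. For each $t$ of length $k-1$, use Lemma \ref{Filters} (3) to extend its label and shrink its set of successors so that they all have the same color. Assign this color to $t$ and repeat with the nodes of length $k-2$, and so on down to the stem. Doing this for one $k$ after the other and applying Lemma \ref{Closure}, we obtain $q'\leq_0q$ with $f^{q'}=f^q$ such that the original color of $t\in T^{q'}$ depends only on $|t|$.

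Let $q''\leq q'$ decide $\varphi$ and let $t:=\stem(q'')|\alpha^q\in T^{q'}$. Then $q''\leq_0q\uhr t$, so $q\uhr t$ decides $\varphi$. Hence all $q'\uhr s$ with $|s|=|t|$ decide $\varphi$ in the same way. These conditions are predense below $q'$, so $q'$ decides $\varphi$.
\end{proof}

\begin{mycol}\label{Reduction}
$\dP$ adds no bounded subsets of $\lambda$. Moreover, suppose $p$ forces that $\dot{x}_n$ is a finite sequence of subsets of $\tau_n$ for each $n\geq\ell^p$. Then there is $q\leq_0p$ such that $q\uhr t$ decides $\dot{x}_n$ whenever $n\geq\ell^p$, $t\in T^q$ and $|t|=n+1$.
\end{mycol}

\begin{proof}
For stems of length greater than $n$, the ordering $\leq_0$ is ${<}\,\tau_n^+$-closed. So by Lemma \ref{Prikry}, a name for a finite sequence of subsets of $\tau_n$ can be decided by a direct extension. This gives the first statement. For the second, apply Lemma \ref{Capture} with $D_{n+1}$ the set of conditions deciding $\dot{x}_n$.
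\end{proof}

If $G$ is $\dP$-generic, let $b_n:=\bigcup\{f^p_n\;|\;p\in G\wedge n<\ell^p\}$. This is a function from $(\lambda^+)^V$ into $\tau_n$. For $p\in G$ and $k\geq\ell^p$, the sequence $t=(b_n\uhr\alpha^p)_{n<k}$ is in $T^p$ and $p\uhr t\in G$.

Our final model will be a submodel of $V[G]$ which contains $(b_n)_{n\in\omega}$ but sees the labels only up to similarity.

\begin{mydef}
Let $p\approx q$ if $p$ and $q$ differ at most in their labels and, for every $k$, we have $c^p_t\sim_kc^q_t$ for all sufficiently long $t\in T^p$. A subset of $\dP$ is \emph{invariant} if it is closed under $\approx$.
\end{mydef}

\begin{mylem}\label{BackForth}
If $p\approx q$ and $p'\leq p$, there are $p''\leq p'$ and $q''\leq q$ with $p''\approx q''$.
\end{mylem}

\begin{proof}
Choose $p''\leq p'$ with a stem so long that $c^p_s\sim_1c^q_s$ for all $s\in T^p$ with $|s|\geq\ell^{p''}$. For $t\in T^{p''}$ let $\bar{t}:=t|\alpha^p$, and let $k(t)$ be the largest $k\leq|t|$ with $c^p_{\bar{t}}\sim_{k+1}c^q_{\bar{t}}$. Since $c^{p''}_t\leq c^p_{\bar{t}}$, there is $c_t\leq c^q_{\bar{t}}$ with $c_t\sim_{k(t)}c^{p''}_t$. Let $q''$ be $p''$ with the labels $c_t$. This is a condition, because similar labels have the same length and the same filter, and it extends $q$. For each $k$ we have $k(t)\geq k$ for all sufficiently long $t$, so $q''\approx p''$.
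\end{proof}

Let $\dB$ consist of the invariant regular open subsets of $\dP$. By Lemma \ref{BackForth}, if $U$ is open and invariant, then so is the set $U^{\perp}$ of conditions without an extension in $U$. As $\dB$ is also closed under intersections, it is a complete subalgebra of the regular open algebra of $\dP$. We let $W\subseteq V[G]$ be the extension of $V$ by the $\dB$-generic filter which $G$ induces.

\begin{mylem}\label{Submodel}
\begin{enumerate}
\item Let $\varphi$ be a statement about $\dB$-names. If $p\approx q$ and $p$ forces that $\varphi$ holds in $W$, then so does $q$.
\item $(b_n)_{n\in\omega}\in W$.
\item $W$ has the same cardinals as $V$ and satisfies $\GCH$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) holds because the Boolean value of $\varphi$ is in $\dB$. For (2), the set $U$ of all $p$ with $n<\ell^p$, $\xi<\alpha^p$ and $f^p_n(\xi)=\zeta$ is open and invariant. So the Boolean value $U^{\perp\perp}$ of ``$b_n(\xi)=\zeta$'' is in $\dB$.

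For (3), nothing changes below $\lambda$ by Corollary \ref{Reduction}. By the same corollary, for every $x\subseteq\lambda$ in $W$ there are $p\in G$ and a function $h\in V$ from $T^p$ into the bounded subsets of $\lambda$ with
$$x=\bigcup_{k>\ell^p}h\bigl((b_n\uhr\alpha^p)_{n<k}\bigr).$$
The triple $(\alpha^p,\ell^p,h)$ is in $H(\lambda^+)^V$. So $W$ contains a surjection from $(\lambda^+)^V$ onto its power set of $\lambda$. It follows that $\lambda^+$ is preserved and that $2^\lambda=\lambda^+$ in $W$.

Finally, the $\approx$-class of $p$ is determined by $\alpha^p,\ell^p,f^p,T^p$ and the $\sim_{|t|}$-classes of the labels $c^p_t$. So there are at most $\lambda^+$ classes. The least element of $\dB$ containing $p$ depends only on the class of $p$, and these elements are dense in $\dB$. Thus $\dB$ has a dense subset of size at most $\lambda^+$, and it preserves cardinals and $\GCH$ above $\lambda$.
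\end{proof}

\section{The Main Theorem}

We can now answer Question \ref{MainQue}.

\begin{mysen}\label{MainThm}
Assume $\GCH$ holds and there is a supercompact cardinal. Let $A\subseteq\omega$ be infinite and co-infinite. There is a forcing extension in which $\GCH$ holds and, for every $k\geq 1$, every sequence of stationary sets $S_m\subseteq\aleph_m\cap\cof(\aleph_k)$ \textup{(}$m\in A$, $m>k$\textup{)} is tightly stationary, as witnessed by structures of size $\aleph_k$.
\end{mysen}

\begin{proof}
Choose the numbers $m_n$ of Section 2 outside of $A$. We show that the resulting model $W$ is as required. It satisfies $\GCH$ by Lemma \ref{Submodel}.

Work in $V$. Let $\sigma:=\aleph_k$ and $K:=\{\aleph_m\;|\;m\in A\wedge m>k\}$. Let $\dot{\fA}$ and $(\dot{S}_\kappa)_{\kappa\in K}$ be $\dB$-names, and let $p\in\dP$ force that in $W$ they name an algebra and stationary sets $\dot{S}_\kappa\subseteq\kappa\cap\cof(\sigma)$. It suffices to find an extension of $p$ which forces that the hypothesis of Lemma \ref{Criterion} holds in $W$.

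By extending $p$ we may assume that $\sigma<\mu_\ell$, where $\ell:=\ell^p$. All but finitely many members of $K$ have the form $\kappa_n^{+e}$ with $n\geq\ell$ and $e\leq d_n$. If a cardinal $\kappa$ of this form is not in $K$, let $\dot{S}_\kappa$ name $\kappa\cap\cof(\sigma)$.

By Corollary \ref{Reduction} we may also assume that $p\uhr s$ decides all $\dot{S}_{\kappa_n^{+e}}$, $e\leq d_n$, whenever $s\in T^p$ has length $n+1>\ell$. For $t\in T^p$ of length $n$ and $\nu\in\osucc_p(t)$, let $\cS_t^e(\nu)$ be the value of $\dot{S}_{\kappa_n^{+e}}$ decided by $p\uhr(t\cat f^p_n[\nu])$. For the remaining $\nu$, let it be $\kappa_n^{+e}\cap\cof(\sigma)$. In $V$, each $\cS^e_t(\nu)$ is a stationary subset of $\kappa_n^{+e}\cap\cof(\sigma)$, since this holds in an extension with the same bounded subsets of $\lambda$.

For each $t\in T^p$, apply Lemma \ref{Target} to $c^p_t$ and $(\cS^e_t)_{e\leq d_{|t|}}$ to obtain a track $(Q_{t,i},\delta_{t,i})_{i<\sigma}$. If $t$ is a longer object with $t|\alpha^p\in T^p$, we write $Q_{t,i}$ and $\delta_{t,i}$ for $Q_{t|\alpha^p,i}$ and $\delta_{t|\alpha^p,i}$.

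We will construct conditions $q_i$ and $p_i$ for $i<\sigma$, and we write $\xi_i:=\alpha^{q_i}$. Once $\xi_i$ is known, let $\dot{g}_i$ be a $\dB$-name for the following member of $\prod K$. If $n\geq\ell$, $e\leq d_n$, $\kappa_n^{+e}\in K$ and $b_n(\xi_i+e)<\kappa_n^{+e}$, then $g_i(\kappa_n^{+e})=b_n(\xi_i+e)$. All other values are $0$. For regular $\kappa\in(\sigma,\lambda)$, let $\dot{\zeta}_i(\kappa)$ be a $\dB$-name for
$$\sup\bigl(\Sk^{\fA}(\{g_{i'}\;|\;i'<i\})\cap\kappa\bigr).$$
This name depends only on $(\xi_{i'})_{i'<i}$, and $p$ forces $\dot{\zeta}_i(\kappa)<\kappa$.

\begin{myclaim}\label{Chain}
There are $(q_i,p_i)_{i<\sigma}$ with $p_i\leq_0q_i\leq_0p$, and $q_i\leq_0p_{i'}$ for $i'<i$, such that:
\begin{enumerate}
\item[(a)] $c^{q_i}_t\in Q_{t,i}$ for all $t\in T^{q_i}$.
\item[(b)] At each level $n\geq\ell$, the holes of $p_i$ are those of $q_i$ together with $\xi_i,\dots,\xi_i+d_n$. For $t\in T^{p_i}$ we have $c^{p_i}_t=c^{q_i}_{t|\xi_i}\cat\delta_{t,i}$.
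\item[(c)] $p_i\Vdash\dot{\zeta}_i(\kappa_n^{+e})<\dot{b}_n(\xi_i+e)<\kappa_n^{+e}$ for all $n\geq\ell$ and $e\leq d_n$.
\end{enumerate}
\end{myclaim}

\begin{proof}
Suppose we have reached stage $i$. Consider the sequence consisting of $p$ and the conditions $p_{i'}$ for $i'<i$. If $t$ is admissible for it in the sense of Lemma \ref{Closure}, then by (a) and (b) the labels $(c^{q_{i'}}_{t|\xi_{i'}})_{i'<i}$ form a run on the track of $t|\alpha^p$. By Lemma \ref{Target} (3) this run has a short bound in $Q_{t,i}$. So Lemma \ref{Closure} gives a $\leq_0$-lower bound $q$ with $c^q_t\in Q_{t,i}$ for all $t\in T^q$.

By Corollary \ref{Reduction} there is $q'\leq_0q$ such that $q'\uhr s$ decides $(\dot{\zeta}_i(\kappa_n^{+e}))_{e\leq d_n}$ whenever $s\in T^{q'}$ has length $n+1>\ell$. The labels of $q'$ may have left the tracks. However, for each $t\in T^{q'}$, Lemma \ref{Target} (1) provides $c_t\in Q_{t,i}$ with
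$$c_t\leq c^q_{t|\alpha^q}\quad\text{and}\quad c_t\sim_{|t|}c^{q'}_t.$$
Let $q_i$ be $q'$ with the labels $c_t$. Then $q_i$ is a condition, $q_i\leq_0q$, and (a) holds. For every node $s$ we have $q_i\uhr s\approx q'\uhr s$. By Lemma \ref{Submodel} (1), $q_i\uhr s$ makes the same decisions about the $\dB$-names $\dot{\zeta}_i(\kappa_n^{+e})$ as $q'\uhr s$.

For $t\in T^{q_i}$ of length $n$ and $\nu\in\osucc_{q_i}(t)$, let $H^e_t(\nu)$ be the value of $\dot{\zeta}_i(\kappa_n^{+e})$ decided by $q_i\uhr(t\cat f_n^{q_i}[\nu])$. Let $H^e_t(\nu):=0$ for other $\nu$. Extend the frame of $q_i$ to height $\xi_i+\omega$ by adding the holes listed in (b) and putting $0$ in all other new places. We build the tree of $p_i$ upwards. A node $t$ of length $n$ receives the label prescribed by (b), and $\osucc_{p_i}(t)$ consists of all $\nu\cat x$ such that $\nu\in\osucc_{q_i}(t|\xi_i)$ and
$$H^e_{t|\xi_i}(\nu)<x(e)<\kappa_n^{+e}\quad\text{for all }e\leq d_n.$$
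This set is in $F(c^{p_i}_t)$ by Lemma \ref{Filters} and Lemma \ref{Target} (2). So $p_i\leq_0q_i$ and (b) holds.

For (c), let $p_i\in G$ and $t:=(b_m\uhr\alpha^{p_i})_{m<n}$. Then $b_n\uhr\alpha^{p_i}=f^{p_i}_n[\nu\cat x]$ for some $\nu\cat x\in\osucc_{p_i}(t)$. It follows that $\zeta_i(\kappa_n^{+e})=H^e_{t|\xi_i}(\nu)$ and $b_n(\xi_i+e)=x(e)$.
\end{proof}

\begin{myclaim}\label{Last}
There is a lower bound $p^*$ of $(p_i)_{i<\sigma}$ which forces, for all $n\geq\ell$ and $e\leq d_n$, that $\sup_{i<\sigma}\dot{b}_n(\xi_i+e)\in\dot{S}_{\kappa_n^{+e}}$.
\end{myclaim}

\begin{proof}
Let $t$ be admissible for $(p_i)_{i<\sigma}$ and let $n:=|t|$. The labels $(c^{q_i}_{t|\xi_i})_{i<\sigma}$ form a run of length $\sigma$, and the $i$-th of them has length $o_n(f^{q_i})$. By Lemma \ref{Target} (4), the run has a short bound $c_t$ such that $F(c_t)$ contains the set $X_t$ of all $\nu$ with
$$\sup_{i<\sigma}\nu(o_n(f^{q_i})+e)\in\cS^e_{t|\alpha^p}(\nu\uhr o_n(f^p))\quad\text{for all }e\leq d_n.$$
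Since $\sigma<\mu_\ell$, Lemma \ref{Closure} gives a lower bound $p^*$ with $\osucc_{p^*}(t)\subseteq X_t$ for all $t\in T^{p^*}$.

Let $p^*\in G$, $n\geq\ell$ and $t:=(b_m\uhr\alpha^{p^*})_{m<n}$. Then $b_n\uhr\alpha^{p^*}=f^{p^*}_n[\nu]$ for some $\nu\in X_t$. By (b), the hole with index $o_n(f^{q_i})+e$ at level $n$ is $\xi_i+e$. So the supremum on the left is $\sup_ib_n(\xi_i+e)$. The set on the right is $S_{\kappa_n^{+e}}$ by the definition of $\cS^e_{t|\alpha^p}$.
\end{proof}

Suppose $p^*\in G$. The sequence $(g_i)_{i<\sigma}$ is in $W$, as it is defined from $(b_n)_{n\in\omega}$ and objects of $V$. For every $\kappa\in K$ above $\mu_\ell$, condition (1) of Lemma \ref{Criterion} holds by Claim \ref{Chain} (c) and condition (2) holds by Claim \ref{Last}. Hence in $W$ there is a tight $N\prec\fA$ of size $\sigma$ which meets $(S_\kappa)_{\kappa\in K}$.
\end{proof}

\section{Tree-like Scales and the Omitted Cardinals}

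Let $K=\{\nu_n\;|\;n\in\omega\}$ be listed in increasing order. A scale $(f_\alpha)_{\alpha<\aleph_{\omega+1}}$ in $\prod K$ is \emph{tree-like} if $f_\alpha(\nu_{n+1})=f_\beta(\nu_{n+1})$ always implies $f_\alpha(\nu_n)=f_\beta(\nu_n)$. It is \emph{continuous} if $f_\gamma$ is an exact upper bound of $(f_\alpha)_{\alpha<\gamma}$ whenever $\cf(\gamma)>\omega$ and such a bound exists. Adolf and Ben-Neria \cite{ABN} determined the large cardinal strength of having a product without such a scale. The known connection with tight stationarity (see \cite{Chen}) shows that our model has none on any part of the prescribed set.

\begin{mycol}
In the model of Theorem \ref{MainThm}, no infinite $K\subseteq\{\aleph_m\;|\;m\in A\}$ carries a continuous tree-like scale.
\end{mycol}

\begin{proof}
Suppose $(f_\alpha)_{\alpha<\aleph_{\omega+1}}$ is such a scale. We may assume $\nu_0>\aleph_1$. There are maps $\pi_n\colon\nu_{n+1}\to\nu_n$ with $\pi_n(f_\alpha(\nu_{n+1}))=f_\alpha(\nu_n)$ for all $\alpha$. Each $\pi_n$ has a constant value $\zeta_n$ on a stationary set $S_{n+1}\subseteq\nu_{n+1}\cap\cof(\aleph_1)$. By Theorem \ref{MainThm} there is a tight $N$ of size $\aleph_1$ which contains the scale and $(\zeta_n)_{n\in\omega}$ and satisfies $\chi_N(\nu_{n+1})\in S_{n+1}$ for all $n$. Let $\gamma:=\chi_N(\aleph_{\omega+1})$. By Remark \ref{FixedCof} and continuity, $f_\gamma(\nu_n)=\chi_N(\nu_n)$ for all large $n$. For such $n$ we get $\chi_N(\nu_n)=\pi_n(\chi_N(\nu_{n+1}))=\zeta_n\in N\cap\nu_n$, which is impossible.
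\end{proof}

We omitted the cardinals $\mu_n$ for a specific reason. The proof of Theorem \ref{MainThm} needs each stationary set to be decided by the level of the tree which is responsible for meeting it. A subset of $\mu_{n+1}$ can be coded by the ordinal $b_{n+1}(\xi)<\mu_{n+1}^+$, so it may be decided only one level later. We do not know whether this is a real obstruction.

\begin{myque}
Is it consistent that every sequence of stationary sets $S_m\subseteq\aleph_m\cap\cof(\aleph_1)$, where $m$ ranges over all integers greater than $1$, is tightly stationary?
\end{myque}

\begin{thebibliography}{CFM06}

\bibitem[AB21]{ABN} D. Adolf and O. Ben-Neria, \emph{Approachable free subsets and fine structure derived scales}, arXiv:2101.12245.

\bibitem[Ben19a]{BN1} O. Ben-Neria, \emph{On singular stationarity I (mutual stationarity and ideal-based methods)}, Adv. Math. 356 (2019), 106790.

\bibitem[Ben19b]{BN2} O. Ben-Neria, \emph{On singular stationarity II (tight stationarity and extenders-based methods)}, J. Symb. Log. 84 (2019).

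\bibitem[Che15]{Chen} W. Chen, \emph{Tight stationarity and tree-like scales}, Ann. Pure Appl. Logic 166 (2015).

\bibitem[CN21]{CN} W. Chen and I. Neeman, \emph{On the relationship between mutual and tight stationarity}, Ann. Pure Appl. Logic 172 (2021).

\bibitem[CK18]{CK} S. Cox and J. Krueger, \emph{Namba forcing, weak approximation, and guessing}, J. Symb. Log. 83 (2018).

\bibitem[Cum10]{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem[CFM04]{CFM1} J. Cummings, M. Foreman and M. Magidor, \emph{Canonical structure in the universe of set theory: part one}, Ann. Pure Appl. Logic 129 (2004).

\bibitem[CFM06]{CFM2} J. Cummings, M. Foreman and M. Magidor, \emph{Canonical structure in the universe of set theory: part two}, Ann. Pure Appl. Logic 142 (2006).

\bibitem[FM01]{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\varkappa(\lambda)$}, Acta Math. 186 (2001).

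\bibitem[GJM78]{GJM} F. Galvin, T. Jech and M. Magidor, \emph{An ideal game}, J. Symb. Log. 43 (1978).

\bibitem[Git96]{Gitik96} M. Gitik, \emph{Blowing up the power of a singular cardinal}, Ann. Pure Appl. Logic 80 (1996).

\bibitem[Git10]{GitikHandbook} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem[JL25]{JL} H. Jakob and M. Levine, \emph{Failure of approachability at the successor of the first singular for any cofinality}, arXiv:2503.18898.

\bibitem[Jec03]{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Kan03]{Kanamori} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\end{thebibliography}

\end{document}
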